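# Maximum Likelihood Estimation for Brownian Motion Tree Models with Unknown Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brownian motion tree models are Gaussian models whose covariance matrix satisfies linear constraints given by a tree. In applications the tree is unknown, the number of leaves $p$ often far exceeds the sample size $n$, and the likelihood is maximized by repeatedly pruning a subtree and regrafting it elsewhere. We prove that this search finds the global maximum. Suppose that the data come from any binary tree whose branch lengths are positive and agree within a factor $\kappa\ge2$, and that $n\ge\kappa^C\log^3p$. Then, with high probability, exactly one point in the space of all topologies and all nonnegative branch lengths cannot be improved by a single move. This point is the maximum likelihood estimator and has the true topology. Greedy search approximates it in polynomially many moves from any starting topology. For trees of logarithmic height, order $\log^2p$ observations suffice, while every method needs order $\log p$.

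## 1. Introduction

Linear constraints on a covariance matrix are a common way to encode what is known about dependence. For Gaussian data they give the linear Gaussian covariance models of Anderson [And70]. Let $X_1,\dots,X_n\in\mathbb R^p$ be observations with mean zero, and let $S=n^{-1}\sum_kX_kX_k^T$. Up to an additive constant, the log-likelihood is $-\frac n2F$, where
$$F=\log\det\Sigma+\operatorname{tr}(S\Sigma^{-1}).\tag{1.1}$$
This function is not convex in $\Sigma$. Zwiernik, Uhler and Richards [ZUR17] observed that it is convex on the region $0\prec\Sigma\prec2S$. They showed that when $n$ is large compared with $p$, this region is likely to contain both the maximum likelihood estimator (MLE) and a computable starting point for hill-climbing.

Their leading application is the Brownian motion tree model [Fel73, Fel81], which is used in phylogenetics and network tomography. Two features of these applications lie outside their analysis. First, the tree is unknown, so the search ranges over superexponentially many linear models. Second, one often has $n<p$, and then the region above is empty. Learning the linear structure and treating the high-dimensional case are the two problems with which [ZUR17] ends.

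There has been progress when the tree is fixed. Dagan, Daskalakis and Kandiros [DDK22] showed that the population likelihood of a Gaussian latent tree model has only one nontrivial stationary point. Truell et al. [THS21] analyzed the Brownian motion MLE based on one observation. For two-state characters, Clancy, Lyu and Roch [CLR25] proved that coordinate ascent converges when it is started near the truth.

When the tree is unknown, maximum likelihood for discrete characters is NP-hard in the worst case [CT06, Roc06]. Roch and Sly [RS17] determined the sample complexity of the global maximizer for such characters, with branch lengths confined to a known finite grid. Specially designed algorithms, which do not optimize the likelihood, recover trees from polylogarithmically many observations in delay tomography [BRR10] and in certain balanced Gaussian latent tree models [MRS13]. These results do not concern local search among topologies. The closest work that does is by Bordewich, Gascuel, Huber and Moulton [BGHM09], who proved that subtree prune and regraft (SPR) search is consistent for the balanced minimum evolution criterion. See [UFS16] for parsimony with compatible characters. We know of no earlier guarantee for likelihood-based tree search in the Brownian motion model, even for $n=\infty$.

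In this paper we show that, with high probability, the likelihood has a single local maximum with respect to SPR moves once $n$ is polylogarithmic in $p$. The true tree may have any binary topology and any positive branch lengths. Their ratio affects only the sample size, and does so polynomially. The search needs no initial estimate, and no bounds or grid are imposed on its branch lengths.

The proof considers two clades that are sisters in the true tree but lie apart in the current tree. Either can be moved next to the other, and a determinant inequality shows that one of these two moves increases the likelihood. Working upward through the true tree in this way follows the scheme of [BGHM09]. For the likelihood there are three further difficulties. The improving move must keep all lengths nonnegative. Sampling errors must be controlled at trees that depend on the data, although $S$ is singular. Finally, the optimal lengths on the true topology must be shown to be unique.

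Section 2 defines the search and states the main theorem. Section 3 analyzes the local maxima, and Section 4 deduces the convergence of hill-climbing. Section 5 gives a lower bound on the sample size and treats non-Gaussian data. We close with a short discussion.

## 2. Brownian motion tree models

Let $p\ge3$. A *tree* is a pair $(T,v)$. The topology $T$ has leaves $0,1,\dots,p$ and internal nodes of degree three. The edge lengths $v_e$ are nonnegative, and distinct leaves must be at positive distance $d(i,j)$. Nonbinary trees are included through edges of length zero.

The model assigns the value $0$ to the root, which is leaf $0$, and has independent $\mathcal N(0,v_e)$ increments along the edges. The values at leaves $1,\dots,p$ are observed. For a set $A$ of leaves, let $\mathbf 1_A\in\mathbb R^p$ have entries $1\{i\in A\}-1\{0\in A\}$. Then
$$\Sigma=\sum_ev_e\mathbf 1_e\mathbf 1_e^T,$$
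where $\mathbf 1_e=\mathbf 1_A$ for the set $A$ of leaves below $e$. We write $K=\Sigma^{-1}$, and $F(T,v)$ for (1.1). Estimating an unknown mean only replaces $n$ by $n-1$ and rescales $S$, so we take the mean to be zero.

Deleting an edge $e$ leaves two *sides*. Each is rooted at its endpoint of $e$, and $e$ is its *stem*. The three sides obtained by deleting an internal node $h$ are the *branches* at $h$. We identify a side with its set of leaves when convenient.

An *SPR move* consists of three steps.

1. Remove a branch at an internal node $h$, together with its stem. Merge the other two edges at $h$, adding their lengths.
2. Subdivide any remaining edge, and attach the removed branch to the new node.
3. Give new lengths to the three edges at the new node.

Adjusting only these three lengths is common in phylogenetic software [SLM05]. Changing the length of one edge is a special case of a move. The *gain* $G(T,v)$ is the supremum of the decrease in $F$ over all moves from $(T,v)$. A tree is *stable* if its gain is zero.

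**Theorem 2.1.** *There is an absolute constant $C$ with the following property. Let the data be drawn from a tree $(T^*,v^*)$ with positive lengths and $\max_ev^*_e/\min_ev^*_e\le\kappa$, where $\kappa\ge2$. Let $H\le p$ be the largest number of edges on a path from the root, and put $\Lambda=\log p\cdot\log(2+H/\log p)$. If $0<\delta<1$ and*
$$n\ \ge\ \kappa^C\log p\,\bigl(\Lambda+\log(1/\delta)\bigr),$$
*then the following hold with probability at least $1-\delta$.*

*(a) There is exactly one stable tree. It is the unique MLE over all trees, and its topology is $T^*$.*

*(b) Let $\hat F$ be the minimum of $F$. Every tree satisfies*
$$G(T,v)\ge(\kappa p)^{-C}\min\{1,\,F(T,v)-\hat F\}.$$
*If $T\ne T^*$, then $G(T,v)\ge(\kappa p)^{-C}$.*

We next recall Felsenstein's pruning recursion [Fel73]. Let $x_i\in\mathbb R^n$ be the vector of observations at leaf $i$, divided by $\sqrt n$. Thus $x_0=0$ and $S_{ij}=\langle x_i,x_j\rangle$. Put $\phi(s,D)=\log s+D/s$.

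Each side $A$ has a *mean* $m_A$, a variance $\rho_A$ and a cost $F_A$. We set $r_A=\rho_A+v_e$, where $e$ is the stem of $A$. A single leaf $i$ has $m_A=x_i$ and $\rho_A=F_A=0$. If the root of $A$ joins the sides $A'$ and $A''$, put $s=r_{A'}+r_{A''}$ and $w=r_{A''}/s$. Then
$$m_A=wm_{A'}+(1-w)m_{A''},\qquad\rho_A=wr_{A'},\qquad F_A=F_{A'}+F_{A''}+\phi\bigl(s,\|m_{A'}-m_{A''}\|^2\bigr).\tag{2.1}$$

Apply this recursion to a single observation from $(T,v)$. The *contrasts* $m_{A'}-m_{A''}$ formed inside $A$ have variances $s$. The difference between $m_A$ and the value at the root of $A$ has variance $\rho_A$. These variables are independent of each other and of the increments outside $A$. In particular, for a leaf $i\in A$,
$$d(i,\text{root of }A)=\rho_A+(\text{model variance of }x_i-m_A).\tag{2.2}$$

Passing to contrasts is a change of variables with determinant $\pm1$. This gives three decompositions of $F$. First, for an edge $e$ with sides $A$ and $B$,
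$$F=F_A+F_B+\phi(V_e,D_e),\qquad V_e=\rho_A+v_e+\rho_B,\qquad D_e=\|m_A-m_B\|^2.\tag{2.3}$$
This holds for all data, so differentiation in $v_e$ gives
$$\mathbf 1_e^TK\mathbf 1_e=1/V_e,\qquad\mathbf 1_e^TKSK\mathbf 1_e=D_e/V_e^2.\tag{2.4}$$

Second, let $J$ be the $2\times2$ matrix of ones. At a node with branches $P,Q,R$,
$$F=F_P+F_Q+F_R+\log\det\Omega+\operatorname{tr}(\Omega^{-1}M),\tag{2.5}$$
where $\Omega=\operatorname{diag}(r_P,r_Q)+r_RJ$ and $M$ is the Gram matrix of $m_P-m_R$ and $m_Q-m_R$.

Third, let $Y_1,Y_2$ be disjoint sides not containing leaf $0$, attached at nodes $h_1,h_2$. Condition on all leaves outside $Y_1\cup Y_2$. Let $f_j\in\mathbb R^n$ be the conditional mean at $h_j$, scaled like the $x_i$, and let $\Gamma$ be the conditional covariance matrix of the values at $h_1,h_2$. Then
$$F=F_{\rm rest}+F_{Y_1}+F_{Y_2}+\log\det\Omega+\operatorname{tr}(\Omega^{-1}M).\tag{2.6}$$
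Here $\Omega=\operatorname{diag}(r_{Y_1},r_{Y_2})+\Gamma$, the matrix $M$ is the Gram matrix of the vectors $m_{Y_j}-f_j$, and $F_{\rm rest}$ is (1.1) for the remaining leaves. A conditional mean on a tree is a convex combination of the given values. Conditioning also on one of $h_1,h_2$ therefore shows that $0\le\Gamma_{12}\le\min(\Gamma_{11},\Gamma_{22})$.

**Proposition 2.2.** *Let $d_{\min}$ be the least distance between two leaves. Then $K_{ii}\le p/d_{\min}$. If $x_0,\dots,x_p$ are distinct, then the MLE exists and the gain of every tree is attained by a move.*

*Proof.* The conditional variance $1/K_{ii}$ is the model variance of $\sum_{j\ne i}\mu_j(x_j-x_i)$ for some probability vector $\mu$. The summands have nonnegative covariances, so this variance is at least $\sum_j\mu_j^2d(i,j)\ge d_{\min}/p$.

Write $\det\Sigma$ as a product of conditional variances, starting with the leaf farthest from the root. Using also $S\preceq\operatorname{tr}(SK)\Sigma$, we obtain
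$$F\ge\log\max_ev_e+(p-1)\log(d_{\min}/p)+\min_{i\neq j}\|x_i-x_j\|^2/d_{\min}.$$
Since $\max_ev_e\ge d_{\min}/p$, the sublevel sets of $F$ are compact on each topology. ∎

## 3. Local maxima of the log-likelihood function

Rescale so that $1\le v^*_e\le\kappa$. We write $a\lesssim b$ or $a=O(b)$ if $|a|\le\kappa^Cb$, and $a=\widetilde O(b)$ if $|a|\le(\kappa p)^Cb$. The constant $C$ is absolute and may change from line to line.

### 3.1. The true tree and a restricted isometry

For a node $z$ of $T^*$, let $\bar x_z\in\mathbb R^{2p-1}$ have coordinate $\sqrt{v^*_e}$ at each edge between $0$ and $z$, and zero elsewhere. Let $\Xi$ be the $n\times(2p-1)$ matrix of standardized increments, divided by $\sqrt n$. Put $x_z=\Xi\bar x_z$, which agrees with our notation at the leaves. If $q$ is given as a linear combination of the $x_z$, then $\bar q$ denotes the same combination of the $\bar x_z$. Inner products of barred vectors are true covariances.

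The *clade* of a node $z\ne0$ is the part of $T^*$ at and below $z$. Write $m^*_z,\rho^*_z,r^*_z,w^*_z$ for its quantities (2.1) under the true lengths, and put $m_0^*=x_0$. By induction, $1\le r^*_z\le2\kappa$, and at internal nodes
$$\tfrac12\le\rho^*_z\le\kappa,\qquad\tfrac1{3\kappa}\le w^*_z\le1-\tfrac1{3\kappa}.$$

Let $\mathcal I$ consist of the internal nodes and the root, so that $|\mathcal I|=p$. For an internal node $z$ with children $z',z''$, put $c^*_z=m^*_{z'}-m^*_{z''}$. Put $c^*_0=m^*_z-x_0$, where $z$ is the child of the root. The vectors $\bar c^*_z$ are orthogonal, and their squared norms $s^*_z$ lie in $[1,4\kappa]$.

Let $\mathcal L$ be the family of the following subspaces.

1. The lines spanned by $\bar x_i-\bar x_j$, for leaves $i,j$.
2. The spans of the $\bar c^*_z$ over at most $\lceil\log p\rceil$ consecutive nodes of $\mathcal I$ on a descending path.
3. For an internal node $u$, the spans of vectors $\bar m^*_{z_l}-\bar x_u$. Here there is at most one node $z_l$ for each integer $l\ge0$, and its true distance from $u$ lies in $[2^l,2^{l+1})$.

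The only property of the data that we use is
$$|\langle\Xi q,\Xi q'\rangle-\langle q,q'\rangle|\le\varepsilon\|q\|\|q'\|\quad\text{whenever $q$ and $q'$ each lie in a member of }\mathcal L.\tag{3.1}$$
The following proposition is proved in the appendix.

**Proposition 3.1.** *For $0<\varepsilon,\delta<1$, condition (3.1) holds with probability at least $1-\delta$ if $n\ge\kappa^C\varepsilon^{-2}(\Lambda+\log(1/\delta))$.*

The rest of this section is deterministic. We assume (3.1) with $0<\varepsilon\le\kappa^{-C_0}/\sqrt{\log p}$, and put
$$\eta=\kappa^{C_1}\varepsilon,\qquad\zeta=\varepsilon\sqrt{\log p}.$$
The absolute constant $C_1\geq 0$ is fixed in the proof of Theorem 3.9. Then $C_0$ is taken so large that $\eta^2\le\varepsilon$, $\eta\sqrt{\log p}\le1$ and $\eta\le1/(12\kappa)$, and that terms $O(\eta)$ and $O(\zeta)$ are as small as needed. The implied constants do not depend on $C_0$ or $C_1$.

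Let $N(q)$ be the infimum of $\sum_k\|q_k\|$ over decompositions $q=\sum_kq_k$ with each $q_k$ in a member of $\mathcal L$. By bilinearity,
$$|\langle\Xi q,\Xi q'\rangle-\langle q,q'\rangle|\le\varepsilon N(q)N(q').\tag{3.2}$$
For weights $w=(w_y)$ at the internal nodes of $T^*$, let $m_z(w)$ be the mean of the clade of $z$ computed with these weights.

**Lemma 3.2.** *Suppose that $|w_y-w^*_y|\le\eta$ throughout the clade of $z$. Then $\Delta_z=\bar m_z(w)-\bar m^*_z$ is a linear combination of the contrasts $\bar c^*_y$ in this clade. Moreover, $\|\Delta_z\|\lesssim\eta$ and $N(\Delta_z)\lesssim1$.*

*Proof.* At an internal node,
$$\Delta_z=w_z\Delta_{z'}+(1-w_z)\Delta_{z''}+(w_z-w^*_z)\bar c^*_z.$$
Descend from $z$ to a leaf, choosing the children of each node $y$ with probabilities $w_y$ and $1-w_y$. Then $\Delta_z$ is the expectation of $\sum_y(w_y-w^*_y)\bar c^*_y$, summed over the internal nodes visited.

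Put $\theta=1-1/(4\kappa)$. A node $k$ levels below $z$ is visited with probability at most $\theta^k$. The squares of these probabilities at level $k$ therefore sum to at most $\theta^k$, and orthogonality gives $\|\Delta_z\|\lesssim\eta$.

The descent makes at least $k$ steps with probability at most $p\theta^k$, so its expected length is $O(\log p)$. Cut it into pieces of $\lceil\log p\rceil$ nodes, the last possibly shorter. The expected number of pieces is $O(1)$. Each contributes a vector of norm $O(\eta\sqrt{\log p})$ in a member of $\mathcal L$. ∎

### 3.2. The likelihood equations at a node

For the remainder of Section 3, let $(T,v)$ be any tree whose gain satisfies
$$G\le(\kappa p)^{-C_2}\varepsilon^4,\tag{3.3}$$
where $C_2$ is a large absolute constant. On a fixed topology, the likelihood equations can fail at edges of length zero. Moves between topologies restore them, except possibly next to a leaf.

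**Lemma 3.3.** *We have $GV_e\le1$ for every edge. Each internal node $h$ of $T$ is of at least one of the following two kinds.*

- *Regular: any two branches $P,Q$ at $h$ satisfy $\bigl|\|m_P-m_Q\|^2-r_P-r_Q\bigr|\le\varepsilon$, and $|D_e-V_e|\le\varepsilon$ for the three edges at $h$.*
- *Degenerate: some leaf $i$ is within distance $\varepsilon$ of $h$. The two branches $P,Q$ not containing $i$ satisfy $\langle m_P-x_i,m_Q-x_i\rangle\le\varepsilon$. The sides complementary to $P$ and to $Q$ have means within $\varepsilon$ of $x_i$.*

*Proof.* By (3.1), $\frac12\le\|x_i-x_j\|^2\le2\kappa p$ for distinct leaves. Hence $D_e\le2\kappa p$ for all edges.

If $e$ is a longest edge, then $V_e\le pv_e$ by (2.2). Halving $v_e$ decreases $F$ by at least $1/(2p)-4\kappa p/v_e$. Thus all lengths are $\widetilde O(1)$, which gives the first assertion.

Next, $D_e\le2V_e$ for every edge, since otherwise raising $V_e$ to $D_e$ gains at least $1-\log2$. By (2.4),
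$$\operatorname{tr}(SK)=\sum_ev_eD_e/V_e^2\le4p,\qquad\text{so}\qquad S\preceq4p\,\Sigma.\tag{3.4}$$
Therefore $d_{\min}\ge1/(8p)$. By Proposition 2.2, the matrices $\Sigma$, $K$ and $S$ are all $\widetilde O(1)$.

Put $E=KSK-K$ and $E(A,B)=\mathbf 1_A^TE\mathbf 1_B$. Let $t^4$ be the right side of (3.3). A perturbation $U=\widetilde O(t)$ of $\Sigma$ changes $F$ by
$$-\operatorname{tr}(EU)+\widetilde O(\|U\|^2).\tag{3.5}$$

Consider the cluster of nodes joined to $h$ by edges shorter than $t^2$. Its diameter is at most $pt^2$, so it contains at most one leaf. Let $A_1,\dots,A_k$ be the sides cut off by the edges leaving the cluster. Their stems can be changed by $\pm t^2$, so (3.5) gives $E(A_j,A_j)=\widetilde O(t^2)$.

For $j\ne l$, prune $A_j$ and regraft it at the end of the stem of $A_l$ that lies in the cluster. Keep both stem lengths, and separate $A=A_j\cup A_l$ from the other leaves by an additional length $t$. This move changes $\Sigma$ by $t\mathbf 1_A\mathbf 1_A^T+\widetilde O(t^2)$. Hence $E(A,A)\le\widetilde O(t)$, and so
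$$E(A_j,A_l)\le\widetilde O(t)\quad\text{for all }j,l.\tag{3.6}$$
Differentiating (2.5) in the three lengths at $h$ shows that
$$M-\Omega=\Omega\begin{pmatrix}E(P,P)&E(P,Q)\\E(P,Q)&E(Q,Q)\end{pmatrix}\Omega.\tag{3.7}$$

Suppose that the cluster contains no leaf. Then $\sum_l\mathbf 1_{A_l}=0$, so each row in (3.6) sums to zero and the bound is two-sided. Every branch at $h$ is a union of sets $A_j$. By (3.7) and (2.4), $h$ is regular when $C_2$ is large.

Suppose instead that the cluster contains the leaf $i$, and let $R$ be the branch containing $i$. Then $P$ and $Q$ are unions of sets $A_j$. The entries of $\Omega$ are nonnegative, so (3.6) and (3.7) give
$$\langle m_P-m_R,m_Q-m_R\rangle\le r_R+\widetilde O(t).$$
By (2.2), $r_R\le pt^2$. By (2.2) and (3.4), the means of $R$, $R\cup P$ and $R\cup Q$ are within $2pt$ of $x_i$. Thus $h$ is degenerate. ∎

At a regular node with branches $P,Q,R$, polarization gives
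$$r_R=\langle m_R-m_P,m_R-m_Q\rangle+O(\varepsilon).\tag{3.8}$$

### 3.3. Correctly fitted clades

Order the internal nodes of $T^*$ by decreasing true distance from the root, breaking ties arbitrarily. Fix an internal node $u$. The *blocks* at stage $u$ are the set $\{0\}$ and the maximal clades all of whose internal nodes precede $u$. A block may be a single leaf, and the blocks partition the leaves. Two of them are the clades $Y_1,Y_2$ of the children of $u$. We call the others *outer*.

Our induction hypothesis is the following.

> $(*_u)$ Every block is a side of $T$, with the same rooted topology as in $T^*$. If $z$ is a child of a node preceding $u$, then the value $r_z$ of its clade in $(T,v)$ satisfies $|r_z-r^*_z|\le\eta$.

This holds trivially at the first stage. By (2.1), it implies $|w_z-w^*_z|\le\eta$ and $|\rho_z-\rho^*_z|\le\eta$ at the nodes preceding $u$. Hence every block $Z$ has $\rho_Z\lesssim1$, and $\rho_Z\ge\frac14$ unless $Z$ is a single leaf.

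Assume $(*_u)$, and translate so that $x_u=0$ and $\bar x_u=0$. A *mixture* is a convex combination of block means, computed in $(T,v)$. It is *outer* if it uses only outer blocks. If a side of $T$ is a union of blocks, then its mean is a mixture. Write
$$m_j=m_{Y_j},\qquad r_j=r_{Y_j},\qquad a_j=\|\bar m_j\|^2.$$
For an outer block $Z$, let $d_Z$ be the length of the true path from $u$ to the root of $Z$. Let $t_Z\ge1$ be the length that this path shares with the path from $u$ to $0$.

**Lemma 3.4.**

*(a) The vectors $\bar m_1,\bar m_2$ are orthogonal to each other and to $\bar q$ for every outer mixture $q$. Also $a_j=r^*_{Y_j}+O(\varepsilon)$ and $a_j\ge\max(1,\rho_{Y_j})$.*

*(b) For outer blocks $Z,Z'$, possibly equal,*
$$\langle\bar m_Z,\bar m_{Z'}\rangle\ge\min(t_Z,t_{Z'})\ge1,\qquad\|\bar m_Z\|^2=d_Z+O(1),\qquad d_Z\le2t_Z+\kappa.$$

*(c) For all mixtures, $|\langle q,q'\rangle-\langle\bar q,\bar q'\rangle|\lesssim\varepsilon\|\bar q\|\|\bar q'\|$.*

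*(d) Some outer block $Z_0$ has $\|m_{Z_0}\|\lesssim1$.*

*Proof.* The vectors in (a) have disjoint supports. The contrasts inside $Y_j$ are orthogonal to $\bar m^*_{Y_j}$. Hence $a_j=r^*_{Y_j}+\|\Delta\|^2$ with $\|\Delta\|^2\lesssim\eta^2\le\varepsilon$, by Lemma 3.2. Since $r^*_{Y_j}\ge\rho^*_{Y_j}+1$, part (a) follows.

The vector $\bar m_Z$ is the vector of the path from $u$ to $Z$, plus a vector of norm $O(1)$ supported inside $Z$. This gives the first two claims in (b). For the third, $d_Z=t_Z$ if $Z=\{0\}$. Otherwise the parent of $Z$ does not precede $u$, so it is no farther from the root than $u$ is. This gives $d_Z\le2t_Z+\kappa$.

For (c), first let $q=\sum_Z\mu_Zm_Z$ be outer. Let $\pi_l$ be the total weight of the blocks with $d_Z\in[2^l,2^{l+1})$. When $\pi_l>0$, choose one such block $Z_l$ at random, with probabilities proportional to $\mu$. Then $\sum_Z\mu_Z\bar m^*_Z$ is the expectation of $\sum_l\pi_l\bar m^*_{Z_l}$, and each realization lies in a member of $\mathcal L$. Since $\langle\bar m^*_Z,\bar m^*_{Z'}\rangle\le\min(d_Z,d_{Z'})+\kappa$, part (b) gives
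$$\Bigl\|\sum_l\pi_l\bar m^*_{Z_l}\Bigr\|^2\lesssim\sum_{l,l'}\pi_l\pi_{l'}2^{\min(l,l')}\lesssim\sum_{Z,Z'}\mu_Z\mu_{Z'}\min(t_Z,t_{Z'})\le\|\bar q\|^2.$$
By Lemma 3.2 and $\|\bar q\|\ge1$, we obtain $N(\bar q)\lesssim\|\bar q\|$. The same bound holds for $\bar m_1$ and $\bar m_2$, and hence by orthogonality for every mixture. Now apply (3.2).

For (d), take $Z_0=\{0\}$ if $u$ is the child of the root, and otherwise any block in the sister clade of $u$. Then $t_{Z_0}\le\kappa$, and (b) and (c) apply. ∎

The error in (c) grows with the norms of the mixtures. The next lemma uses moves to bound these norms.

**Lemma 3.5.** *Let the two sides $B,Q$ of an edge $e$ of $T$ be unions of blocks. For every block $Z\subseteq Q$,*
$$\|m_B-m_Q\|\le\|m_B-m_Z\|+O(1).\tag{3.9}$$
*If $\|m_B\|\lesssim1$, then $\|m_Q\|^2\lesssim\log p$. If in addition $Q$ contains $Y_1$, $Y_2$ or $Z_0$, then $\|m_Q\|\lesssim1$.*

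*Proof.* In (3.9) we may assume that $Q\ne Z$. Prune $B$. Let $V',D'$ be the quantities (2.3) for the stem of $Z$ in the remaining tree, and let $R$ be the other side of that stem. Regraft $B$ onto this stem, with $r_Z=\rho_Z$ and $r_Z+r_R=s:=\max(V',D')$. The new side $Q'$ opposite $B$ satisfies
$$F_{Q'}\le F_Q,\qquad\rho_{Q'}\le\rho_Z,\qquad\|m_{Q'}-m_Z\|=\rho_Z\sqrt{D'}/s\le\sqrt{\rho_Z}.$$
Choose the stem length of $B$ so that its new variance in (2.3) is $V_e+\rho_Z$. The move changes $F$ by at most
$$\bigl(\rho_Z+\|m_B-m_{Q'}\|^2-D_e\bigr)/V_e.$$
This is at least $-G$, and $GV_e\le1$. This proves (3.9), and with it the last assertion.

Now let $\|m_B\|\lesssim1$, and suppose that $L=\|m_Q\|^2\ge\kappa^{C'}\log p$ for a large constant $C'$. By (3.9), every block $Z\subseteq Q$ has $\|m_Z\|\ge\sqrt L-O(1)$. By Lemma 3.4, each such block is outer and has $t_Z\ge L/3$.

Choose a node on the true path from $u$ to $0$ at a distance $t\in[L/5,L/4]$ from $u$. Enter the clade that leaves the path there, and repeatedly descend to the child with fewer leaves. Within $1+\log_2p$ steps we meet the root of a block $Z'$. Thus $t_{Z'}=t$ and $d_{Z'}\le t+O(\log p)$. Since $t<L/3$, the block $Z'$ lies in $B$. Lemma 3.4 gives
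$$\|m_Q-m_{Z'}\|^2\le L-2t+t+O(\log p)+O(\varepsilon L)\le0.9L.$$
Applying (3.9) with the sides exchanged yields $\sqrt L\le\sqrt{0.9L}+O(1)$, a contradiction. ∎

### 3.4. Joining two sister clades

Let $h_j$ be the node of $T$ at which $Y_j$ is attached. It is internal and lies outside all blocks. Its other two branches are $P_j$, which contains $Y_{3-j}$, and $Q_j$. Let $\omega_j$ be the weight of $m_{3-j}$ in the mixture $m_{P_j}$. Let $V_j,D_j$ be the quantities (2.3) for the stem of $Y_j$.

Our aim is to prove that $h_1=h_2$. We first show that the stem of $Y_j$ cannot be appreciably shorter than its true length. This leaves room for the moves used later.

**Lemma 3.6.** *Each $h_j$ is regular. Moreover, $V_j\lesssim1$, $\|m_{P_j}\|\lesssim1$, and*
$$r_j\ge a_j+1-\omega_j-O(\zeta),\qquad V_j\ge a_j+\tfrac14.\tag{3.10}$$

*Proof.* Let $q$ be the mean of the side complementary to $Y_j$. By Lemma 3.5, $\|q\|\lesssim1$.

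Suppose that $h_j$ is degenerate, with leaf $i$ and branches $P,Q$ as in Lemma 3.3. By (2.2), the block containing $i$ has variance at most $\varepsilon$, so it equals $\{i\}$. Either $Y_j=\{i\}$ or $\|q-x_i\|\le\varepsilon$. In both cases $\|x_i\|\lesssim1$.

Lemma 3.5 now bounds $\|m_P\|$ and $\|m_Q\|$ by $O(\sqrt{\log p})$. One of $P,Q$ contains $Y_1$ or $Y_2$, so its mean has norm $O(1)$. All true paths from leaf $i$ share the edge at $i$, which gives $\langle\bar m_P-\bar x_i,\bar m_Q-\bar x_i\rangle\ge1$. By Lemma 3.4(c), the unbarred inner product is at least $1-O(\zeta)$. This contradicts degeneracy.

Thus $h_j$ is regular, and $V_j\le D_j+\varepsilon\lesssim1$. Since
$$V_j\ge r_j+\tfrac12\min(r_{P_j},r_{Q_j}),$$
regularity shows that $m_{P_j}$ or $m_{Q_j}$ has norm $O(1)$. In the second case, Lemma 3.5 with $B=Y_j\cup Q_j$ gives $\|m_{P_j}\|\lesssim1$ as well. The same lemma with $B=Y_j\cup P_j$ then gives $\|m_{Q_j}\|^2\lesssim\log p$. By (3.8) and Lemma 3.4,
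$$r_j=a_j+\langle\bar m_{P_j},\bar m_{Q_j}\rangle+O(\zeta)\ge a_j+1-\omega_j-O(\zeta).$$

Finally, $V_j=a_j+\|\bar q\|^2+O(\varepsilon)$. The vector $\bar q$ is a convex combination of two orthogonal vectors of norm at least one, so $\|\bar q\|^2\ge\frac12$. ∎

**Lemma 3.7.** *If $h_1\ne h_2$, then $1-\min(\omega_1,\omega_2)\gtrsim1$.*

*Proof.* Suppose that $\omega_1,\omega_2\ge1-\vartheta$, where $0<\vartheta\le\frac12$. On the path in $T$ from $Y_1$ to $Y_2$, let $k$ be the node whose third branch $Q$ contains $Z_0$. Let $A_j$ be the branch at $k$ containing $Y_j$. Then $Y_j\subseteq A_j\subseteq P_{3-j}$.

Weights multiply along nested sides. Hence the weight of $m_j$ in $m_{A_j}$ and the weight of $m_{A_j}$ in $m_{P_{3-j}}$ are both at least $\frac12$. The first bound, the identity $\rho_A=wr_{A'}$ and (3.10) give $r_{A_j}\ge r_j/2\ge\frac14$. The second gives $\|m_{A_j}\|\lesssim1$, because barred mixtures have nonnegative inner products. Lemma 3.5 now gives $\|m_Q\|\lesssim1$.

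By symmetry we may assume that $k\ne h_1$. Then $A_2\cup Q\subseteq P_1$, so
$$r_Q/(r_Q+r_{A_2})\ge\omega_1\geq 1-\vartheta,$$
and therefore $r_Q\ge1/(8\vartheta)$. All three branches at $k$ have $r\ge\frac14$, so $k$ is regular by (2.2). It follows that
$$1/(8\vartheta)\le r_Q\le\|m_Q-m_{A_1}\|^2+\varepsilon\lesssim1.\qquad∎$$

The next proposition is the central step.

**Proposition 3.8.** *Under $(*_u)$, we have $h_1=h_2$.*

*Proof.* Suppose not. Use the decomposition (2.6), and put $\gamma=\Gamma_{12}=\Omega_{12}$. The vectors $f_1,f_2$ are outer mixtures.

*Step 1: the model covariance.* Gaussian conditioning shows that the side complementary to $Y_1$ has mean
$$f_1+(\gamma/\Omega_{22})(m_2-f_2),$$
and that $V_1=\Omega_{11}-\gamma^2/\Omega_{22}$. Hence $\gamma/\Omega_{22}\le\omega_1$, and similarly $\gamma/\Omega_{11}\le\omega_2$. Lemmas 3.6 and 3.7 give
$$\Omega_{jj}\le V_j/(1-\omega_1\omega_2)\lesssim1.$$
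Also $\Omega\succeq\operatorname{diag}(r_1,r_2)\succeq\frac12I$.

Put $b_j=\Omega_{jj}-a_j$. By (3.10),
$$b_j\ge\tfrac14,\qquad b_j\ge\Gamma_{jj}+1-\omega_j-O(\zeta).\tag{3.11}$$
Label the clades so that $\omega_1\le\omega_2$. Since $\Gamma_{jj}\ge\gamma\ge0$, Lemma 3.7 yields
$$b_1b_2-\gamma^2=(b_1-\gamma)b_2+\gamma(b_2-\gamma)\gtrsim1.\tag{3.12}$$

*Step 2: the sample covariance.* Differentiate (2.3) and (2.6) in the two stem lengths. This shows that the diagonal entries of $\Omega^{-1}M\Omega^{-1}-\Omega^{-1}$ are $(D_j-V_j)/V_j^2=O(\varepsilon)$. Let $\lambda$ be its off-diagonal entry. Since $\Omega^{-1}M\Omega^{-1}$ is positive semidefinite with diagonal $O(1)$, we have $\lambda=O(1)$. Thus
$$M=\Omega+\Omega\begin{pmatrix}0&\lambda\\\lambda&0\end{pmatrix}\Omega+O(\varepsilon).\tag{3.13}$$
In particular $M=O(1)$, so $\|f_j\|\lesssim1$. Lemma 3.4 gives
$$M=\operatorname{diag}(a_1,a_2)+\operatorname{Gram}(\bar f_1,\bar f_2)+O(\varepsilon).\tag{3.14}$$
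Put $\beta_j=\|\bar f_j\|^2$ and $\Psi=\log\det\Omega+\operatorname{tr}(\Omega^{-1}M)$. From (3.13) and (3.14),
$$\beta_j=b_j+2\lambda\gamma\Omega_{jj}+O(\varepsilon),\qquad\Psi=\log\det\Omega+2+2\lambda\gamma+O(\varepsilon).\tag{3.15}$$

*Step 3: two competing moves.* Prune $Y_{3-j}$ and regraft it onto the stem of $Y_j$. Choose the two new stems so that $r_1=a_1$ and $r_2=a_2$, which is possible by Lemma 3.4(a). Give the edge leading to $h_j$ the length $s-\Gamma_{jj}$, where $s\ge\Gamma_{jj}$.

The first three terms of (2.6) are unchanged. The matrices $\Omega$ and $M$ become
$$\operatorname{diag}(a_1,a_2)+sJ\qquad\text{and}\qquad\operatorname{diag}(a_1,a_2)+\beta_jJ+O(\varepsilon).$$
Put $\sigma=a_1a_2/(a_1+a_2)$. Since the move gains at most $G\le\zeta$,
$$\Psi\le\log\bigl(a_1a_2+(a_1+a_2)s\bigr)+2+\frac{\beta_j-s}{\sigma+s}+O(\zeta).\tag{3.16}$$
The main term has derivative $O(1)$ on $s\ge0$. Hence (3.16) also holds for nonnegative $s\ge\Gamma_{jj}-O(\zeta)$.

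*Step 4: averaging the moves.* By (3.11), we may take $s=b_j$. Average (3.16) over $j$ with the weights $\pi_j=a_{3-j}/(a_1+a_2)$. Concavity of the logarithm and (3.15) give
$$\log\frac{\det\Omega}{a_1a_2+a_2b_1+a_1b_2}\le2\lambda\gamma\Bigl(\sum_j\pi_j\frac{a_j+b_j}{\sigma+b_j}-1\Bigr)+O(\zeta).$$
On the left, the numerator exceeds the denominator by $b_1b_2-\gamma^2$. By (3.12), the left side is therefore $\gtrsim1$. On the right, the bracket is nonnegative and $O(1)$, since $\sigma\le a_j$. Consequently $\lambda$ is positive, and $\lambda\gtrsim1$.

Now (3.15) and (3.11) give $\beta_j\ge\Gamma_{jj}-O(\zeta)$, so we may also take $s=\beta_j$. Averaging as before, we obtain
$$\Psi\le\log(a_1a_2+a_2\beta_1+a_1\beta_2)+2+O(\zeta)\le\log\det M+2+O(\zeta).$$
The last step uses (3.14) and the nonnegativity of a Gram determinant.

On the other hand,
$$\Psi-\log\det M-2=\sum_\nu(\nu-1-\log\nu),$$
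where $\nu$ ranges over the two eigenvalues of $\Omega^{-1}M$. These eigenvalues are $O(1)$. By (3.13) and $\lambda\gtrsim1$, one of them satisfies $|\nu-1|\gtrsim1$. The sum is therefore $\gtrsim1$, a contradiction. ∎

**Theorem 3.9.** *Every tree satisfying (3.3) has $T=T^*$. Its weights and lengths satisfy $|w_z-w^*_z|\le\eta$ and $|v_e-v^*_e|\le2\eta$.*

*Proof.* Assume $(*_u)$. By Proposition 3.8 and Lemma 3.6, $Y_1$ and $Y_2$ meet at a regular node. Its third branch $Q$ contains $Z_0$, so $\|m_Q\|\lesssim1$ by Lemma 3.5. By (3.8) and Lemma 3.4,
$$r_j=\langle m_j-m_{3-j},m_j-m_Q\rangle+O(\varepsilon)=a_j+O(\varepsilon)=r^*_{Y_j}+O(\varepsilon).$$
At the last stage $Q=\{0\}$, and the same calculation shows that the root edge has its true length up to $O(\varepsilon)$.

The implied constants depend neither on $u$ nor on $C_1$. Choose $C_1$ so that these errors are at most $\eta$. The hypothesis then passes to the next stage, and after the last stage $T=T^*$. The remaining bounds follow from (2.1), since the stem of the clade of $z$ has length $r_z-\rho_z$. ∎

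### 3.5. Uniqueness of the branch lengths

On the topology $T^*$ we use as coordinates the weights $w_z$ and the contrast variances $s_y$, $y\in\mathcal I$. Here $s_0=r_z$ for the child $z$ of the root. Let $c_y=c_y(w)$ be the contrasts computed with the weights $w$. Then
$$F=\sum_{y\in\mathcal I}\phi\bigl(s_y,\|c_y\|^2\bigr)\ \ge\ p+\Phi(w),\qquad\Phi(w)=\sum_{y\in\mathcal I}\log\|c_y(w)\|^2,\tag{3.17}$$
with equality exactly when $s_y=\|c_y\|^2$ for all $y$.

For an internal node $z$ strictly below $y$, let $\mu(y,z)$ be the absolute value of the coefficient of $m_z(w)$ in $c_y$. It equals one if $y$ is the parent of $z$. On the box $W=\{w:\|w-w^*\|_\infty\le\eta\}$, it decays at least geometrically with ratio $\theta=1-1/(4\kappa)$ along the ancestors of $z$. Hence
$$\sum_y\mu(y,z)\lesssim1.\tag{3.18}$$

**Lemma 3.10.** *On $W$, the smallest eigenvalue of $\nabla^2\Phi$ is $\gtrsim1$.*

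*Proof.* By Lemma 3.2 and (3.2),
$$\langle c_y,c_z\rangle=s^*_y1\{y=z\}+O(\eta).\tag{3.19}$$
Let dots denote derivatives in a direction $\xi$. Differentiating the recursion for the means gives
$$\dot c_y=\sum_z\pm\mu(y,z)\xi_zc_z,\qquad\ddot c_y=2\sum_z\pm\mu(y,z)\xi_z\dot c_z.$$

Put $\alpha_y=\sum_z\mu(y,z)|\xi_z|$. We claim that $\|\alpha\|\lesssim\|\xi\|$. Define $g$ to be zero at the leaves and, at internal nodes,
$$g_z=|\xi_z|+w_zg_{z'}+(1-w_z)g_{z''}.$$
Since $w_z^2+(1-w_z)^2\le\theta$, the Cauchy–Schwarz inequality gives $\|g\|\le\|\xi\|+\sqrt\theta\,\|g\|$. The claim follows because $\alpha_y$ is the sum of $g$ over the children of $y$.

By (3.19),
$$\|\dot c_y\|^2\ge\sum_z\mu(y,z)^2\xi_z^2-O(\eta)\alpha_y^2,\qquad|\langle c_y,\dot c_y\rangle|\lesssim\eta\alpha_y,\qquad|\langle c_y,\ddot c_y\rangle|\lesssim\eta\sum_z\mu(y,z)|\xi_z|\alpha_z.$$
Insert these bounds into
$$\ddot\Phi=\sum_y\Bigl(\frac{2\|\dot c_y\|^2+2\langle c_y,\ddot c_y\rangle}{\|c_y\|^2}-\frac{4\langle c_y,\dot c_y\rangle^2}{\|c_y\|^4}\Bigr).$$
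The positive terms in which $y$ is the parent of $z$ contribute at least $2\|\xi\|^2/(5\kappa)$. By the claim and (3.18), the errors sum to $O(\eta)\|\xi\|^2$. ∎

**Proposition 3.11.** *There is exactly one stable tree. Every tree satisfying (3.3) has $F-\hat F\lesssim pG$.*

*Proof.* Under (3.3), Theorem 3.9 shows that $T=T^*$ and $w\in W$, and that all lengths lie between $\frac12$ and $O(1)$. Also $D_e\le2V_e\lesssim1$. Changing one length by at most $\sqrt G$ in (2.3) shows that $\partial F/\partial v_e=O(\sqrt G)$. If $G=0$, this derivative vanishes.

The lengths are recovered from $(w,s)$ through
$$r_{z'}=(1-w_z)s_z,\qquad r_{z''}=w_zs_z,\qquad\rho_z=w_z(1-w_z)s_z.$$
Each coordinate therefore affects at most three lengths, with derivatives $O(1)$. So all partial derivatives of $F$ in $(w,s)$ are $O(\sqrt G)$.

The derivatives in $s$ give $s_y=\|c_y\|^2+O(\sqrt G)$, and hence
$$F=p+\Phi(w)+O(pG).$$
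Since $\partial\|c_y\|^2/\partial w_z=O(\mu(y,z))$, the derivatives in $w$ and (3.18) give $\partial\Phi/\partial w_z=O(\sqrt G)$.

An MLE exists by Proposition 2.2. It is stable, so it has topology $T^*$ and weights $\hat w\in W$. By (3.17) and Lemma 3.10,
$$F-\hat F\le\Phi(w)-\Phi(\hat w)+O(pG)\le O(\|\nabla\Phi(w)\|^2)+O(pG)\lesssim pG.$$
If $G=0$, then $w$ is a critical point of $\Phi$ in $W$ and $s_y=\|c_y(w)\|^2$. By Lemma 3.10 there is only one such point. ∎

## 4. Convergence of hill-climbing

*Proof of Theorem 2.1.* Take $\varepsilon=\kappa^{-C_0}/\sqrt{\log p}$. By Proposition 3.1, condition (3.1) holds with probability at least $1-\delta$. Every MLE is stable, so part (a) follows from Proposition 2.2, Theorem 3.9 and Proposition 3.11.

For large $C$, a tree that violates (3.3) has $G\ge(\kappa p)^{-C}$. A tree that satisfies (3.3) has $T=T^*$ and $F-\hat F\lesssim pG$. This proves (b). ∎

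Part (b) is a global inequality of Polyak–Łojasiewicz type, with the gain in place of the squared gradient. It bounds the length of the *greedy search*, which makes a best move at each step.

**Theorem 4.1.** *On the event used to prove Theorem 2.1, start the greedy search at any tree, and let $F_0$ be the initial value of $F$. For $0<\alpha<1$, the search satisfies $F-\hat F\le\alpha$ after at most*
$$(\kappa p)^C\bigl(1+F_0-\hat F+\log(1/\alpha)\bigr)$$
*moves. If $\alpha<(\kappa p)^{-C}$, its topology is $T^*$ from then on. If the starting tree has any topology and all lengths equal to $\operatorname{tr}(S)/p$, then $F_0-\hat F\lesssim p\log p$.*

*Proof.* While $F-\hat F\ge1$, each move decreases $F$ by at least $(\kappa p)^{-C}$. Afterwards, each move multiplies $F-\hat F$ by at most $1-(\kappa p)^{-C}$. The claim about the topology follows from Theorem 2.1(b) and $G\le F-\hat F$.

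For the stated starting tree, $\Sigma\succeq(\operatorname{tr}(S)/p)I$ and $\Sigma_{ii}\le2\kappa p^2$. Hadamard's inequality gives $F_0\le p\log(2\kappa p^2)+p$. Finally, $\hat F\ge0$ by (3.17) and (3.19). ∎

By (2.5), finding a best move requires comparing at most a constant times $p^2$ optimization problems, each in three variables. They need not be solved exactly. Achieving half the gain at each step only doubles the bound.

*Remark 4.2.* Take the smallest $\varepsilon$ allowed by Proposition 3.1 and apply Theorem 3.9. Under the hypotheses of Theorem 2.1, the MLE then satisfies
$$\max_e|\hat v_e/v^*_e-1|\le\kappa^C\sqrt{(\Lambda+\log(1/\delta))/n}$$
with probability at least $1-\delta$. It is also the MLE for the known topology $T^*$. The search therefore solves the fixed-tree problem of [ZUR17], over nonnegative lengths, with $n$ far below $p$.

## 5. Sample size and non-Gaussian data

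### 5.1. A lower bound

A standard application of Fano's inequality shows that order $\log p$ observations are necessary. Let $p\geq 4$, and give any topology unit lengths. For each of its $p-2$ internal edges, let $A,B$ be the two clades below the edge, and let $B'$ be the sister of $A\cup B$. Exchanging $B$ and $B'$ gives the covariance matrix
$$\Sigma'=\Sigma-\mathbf 1_{A\cup B}\mathbf 1_{A\cup B}^T+\mathbf 1_{A\cup B'}\mathbf 1_{A\cup B'}^T.$$
The last term is at most $2\mathbf 1_A\mathbf 1_A^T+2\mathbf 1_{B'}\mathbf 1_{B'}^T\preceq2\Sigma$. By symmetry, $\Sigma/3\preceq\Sigma'\preceq3\Sigma$. Since $\Sigma'-\Sigma$ has rank at most two, the Kullback–Leibler divergence is less than one per observation. Any method therefore errs on one of these $p-2$ trees with probability at least
$$1-(n+\log2)/\log(p-2).$$

For fixed $\kappa$, Theorem 2.1 is thus within a factor of order $\log^2p$ of the best possible sample size. When $H\lesssim\log p$, it is within a factor of order $\log p$. This includes every tree whose observed leaves are equidistant from the root, since then $H\le\kappa(1+\log_2p)$.

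### 5.2. Non-Gaussian increments

Sections 3 and 4 use the data only through (3.1), which holds more generally.

**Proposition 5.1.** *The conclusions of Theorems 2.1 and 4.1 hold for the Gaussian objective (1.1) in each of the following cases.*

*(a) The increments are independent and centered, have variances $v_e^*$, and after standardization have subgaussian norms at most $L$. The probability and sample size are as before, with $C$ depending on $L$.*

*(b) The matrix $S$ satisfies $(1-\varepsilon)\Sigma^*\preceq S\preceq(1+\varepsilon)\Sigma^*$, where $\Sigma^*$ is the covariance matrix of $(T^*,v^*)$ and $\varepsilon=\kappa^{-C_0}/\sqrt{\log p}$. No sampling assumption is needed.*

*Proof.* Case (a) is covered by the appendix. In case (b), choose a linear map of the span of $\bar x_1,\dots,\bar x_p$ into itself under which their Gram matrix becomes $S$. Extend it by the identity on the orthogonal complement. The resulting map $\Xi$ satisfies $\|\Xi^T\Xi-I\|\le\varepsilon$, which implies (3.1). ∎

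In particular, we may take $S=\Sigma^*$. For every binary tree with positive lengths, the true tree is the only stable tree of the population likelihood.

## 6. Discussion

The argument of [ZUR17] places the MLE in a region of convexity. That region is empty when $n<p$, and the union of all tree models is not convex. Our results show that the conclusion about hill-climbing nevertheless survives in both situations:

*For a correctly specified binary Brownian motion tree model with comparable branch lengths, polylogarithmically many observations make SPR hill-climbing a global optimization method.*

We have not optimized the exponent of $\kappa$, and the bounds are not meant as practical sample sizes. We do not know whether order $\log p$ observations suffice. One extra logarithm comes from Lemmas 3.2 and 3.5. For tall trees, a second comes from the number of distance scales in Lemma 3.4. The proof also uses moves across long distances, so it does not settle whether nearest neighbor interchanges suffice. True trees with multifurcations, and misspecification beyond Proposition 5.1, remain to be studied.

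## Appendix A. Concentration on a union of subspaces

We use the following result [Ver12, Theorem 5.39]. Let $A$ be an $n\times k$ matrix with independent isotropic subgaussian rows. For every $t\ge0$, with probability at least $1-2e^{-ct^2}$, all singular values of $A$ lie within $C\sqrt k+t$ of $\sqrt n$. The constants $c,C>0$ depend only on the subgaussian norms of the rows.

*Proof of Proposition 3.1.* True distances are at most $2\kappa H\le2\kappa p$, so every member of $\mathcal L$ has dimension $O(\log p)$. There are polynomially many members of the first two types.

For the third type, all true lengths are at least one. Hence at most $\min(2p,\,3\cdot2^{2^{l+1}})$ nodes lie within distance $2^{l+1}$ of a given node. It follows that
$$\log|\mathcal L|\lesssim\log p+\sum_{0\le l\le\log_2(2\kappa H)}\min(2^l,\log p)\lesssim\Lambda.$$

The rows of $\sqrt n\,\Xi$ are independent, isotropic and subgaussian. Apply the quoted result to its restriction to the sum of two members of $\mathcal L$, with $t=\varepsilon\sqrt n/6$. Under the stated bound on $n$, the singular values of the corresponding restriction of $\Xi$ lie in $[1-\varepsilon/3,1+\varepsilon/3]$, except with probability $2e^{-c\varepsilon^2n/36}$. This implies (3.1) for that pair. A union bound over the $|\mathcal L|^2$ pairs completes the proof. ∎
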